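# An exact saturation criterion for trees of fusion systems, and products of saturated subsystems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semeraro proved that the completion of a tree of saturated fusion systems is saturated if a centricity hypothesis holds and the orbit graph of every centric subgroup is a tree. We weaken both hypotheses to conditions that are necessary and sufficient. In particular, "is a tree" becomes "has a spanning tree invariant under a Sylow $p$-subgroup of the automiser". We deduce that two permuting saturated fusion systems over the same $p$-group generate a saturated system. We also deduce that a normal subsystem over $T$ has a saturated product with every saturated subsystem over an overgroup of $T$.

## 1. Introduction

### The setting

Let $S$ be a finite $p$-group. A *graph of fusion systems over $S$* is a finite graph $\mathcal T$ without loops, together with a fusion system $\mathcal F_t$ over a subgroup $S_t\le S$ for each vertex or edge $t$, such that:

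* **(H1)** If $v$ is an end of the edge $e$, then $S_e\le S_v$ and $\mathcal F_e\subseteq\mathcal F_v$. Moreover $S_e=S_v$ for at least one end $v$ of $e$.
* **(H2)** There is a vertex $v_*$ with $S_{v_*}=S$. Each vertex $v$ is joined to $v_*$ by a path whose edges $e$ all satisfy $S_v\le S_e$.

We always assume that the vertex systems are saturated. The edge systems are arbitrary. The *completion* is the fusion system $\mathcal F$ over $S$ generated by the vertex systems.

Semeraro's trees of fusion systems satisfying his Hypothesis (H) [Se] satisfy (H1) and (H2). Also, any finite family of saturated systems over subgroups $S_i\le S$ can be placed at the leaves of a star, with centre $\mathcal F_S(S)$ and edge systems $\mathcal F_{S_i}(S_i)$. So every fusion system generated by saturated subsystems is a completion.

For $P\le S$ and $\alpha\in\operatorname{Hom}_{\mathcal F}(P,S_t)$, put
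$$[\alpha]_t=\{\varphi\alpha:\varphi\in\operatorname{Hom}_{\mathcal F_t}(\alpha P,S_t)\}.$$
We call $t$ the *type* of this class, and regard classes of different types as different. The *orbit graph* $\Gamma_P$ has vertices $[\alpha]_v$ and edges $[\alpha]_e$. If $e$ joins $v$ and $w$, then $[\alpha]_e$ joins $[\alpha]_v$ and $[\alpha]_w$. This is the graph $\operatorname{Rep}_{\mathcal F_{\mathcal T}}(P,\mathcal F)$ of [Se]. The group $\operatorname{Aut}_{\mathcal F}(P)$ acts on it by precomposition, and $\operatorname{Inn}(P)$ acts trivially.

### Previous results

**Theorem (Semeraro [Se, Theorem B]).** *Let $\mathcal F$ be the completion of a tree of fusion systems which satisfies (H) and has saturated vertex systems. Then $\mathcal F$ is saturated provided that:*

* **(a)** *every $S_v$ and every $\mathcal F_v$-essential subgroup is $\mathcal F$-centric;*
* **(b)** *$\Gamma_P$ is a tree for every $\mathcal F$-centric $P$.*

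For trees of finite groups this is due to Broto, Levi and Oliver [BLO, Theorem 4.2]. A variant appears in [CP], and [Pr, §1] gives a recent account of the method. Onofrei [On, §4] proved a sufficient condition for groups acting on chamber systems, in terms of connectivity of fixed-point sets. By theorems of Puig [Pu] and of Broto, Castellana, Grodal, Levi and Oliver [BCGLO, Theorem 2.2], the saturation axioms need only be checked on suitable generating families of centric subgroups.

Neither (a) nor (b) is necessary, and (b) is a serious restriction. A finite group acting on a tree without inversions fixes a vertex. So under (b), the automiser of every centric subgroup must already occur in a single vertex system.

### New results

Call a vertex $[\alpha]_v$ of $\Gamma_P$ *critical* if $\alpha P$ is $\mathcal F_v$-essential or equals $S_v$. Let $\Gamma_P^\circ$ be obtained from $\Gamma_P$ by deleting the critical vertices and the edges incident to them. Consider the following conditions.

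* **(A)** For every $P\le S$ that is not $\mathcal F$-centric, some connected component of $\Gamma_P^\circ$ is $\operatorname{Aut}_{\mathcal F}(P)$-invariant.
* **(B1)** For every $\mathcal F$-centric $P$, the graph $\Gamma_P$ has a spanning tree invariant under a Sylow $p$-subgroup of $\operatorname{Aut}_{\mathcal F}(P)$.
* **(B2)** $\operatorname{Out}_{\mathcal F}(S)$ is a $p'$-group, and $H_1(\Gamma_P;\mathbb Z)$ is a permutation module for $\operatorname{Out}_S(P)$ for every $\mathcal F$-centric $P$.
* **(B3)** $\operatorname{Out}_{\mathcal F}(S)$ is a $p'$-group, and the fixed subgraph $\Gamma_P^s$ is connected for every $\mathcal F$-centric $P$ and every $s\in\operatorname{Out}_S(P)$ of order $p$.

**Theorem 1.** *Let $\mathcal F$ be the completion of a graph of fusion systems with saturated vertex systems, and let $i\in\{1,2,3\}$. Then $\mathcal F$ is saturated if and only if (A) and (B$i$) hold.*

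The graph $\Gamma_P$ is always connected, and (a) says that $\Gamma_P^\circ=\Gamma_P$ for every non-centric $P$. Hence (a) implies (A). Clearly (b) implies (B1), so Theorem 1 contains Semeraro's theorem. By [Se, Theorem A], it also characterises saturation for the trees of finite groups considered in [BLO].

The next corollary replaces (b) by weaker numerical conditions.

**Corollary 2.** *Assume (A), which holds for instance under (a). Suppose that every $\mathcal F$-centric $P$ satisfies one of the following:*

1. *the number of spanning trees of $\Gamma_P$ is prime to $p$;*
2. *the first Betti number of $\Gamma_P$ is at most $p-2$ and, if $P=S$, the group $\operatorname{Out}_{\mathcal F}(S)$ has order prime to $p$.*

*Then $\mathcal F$ is saturated.*

For odd $p$ the bound $p-2$ is sharp (Example 8.2).

Say that fusion systems $\mathcal F_1,\mathcal F_2$ over $S$ *permute* if every morphism of $\langle\mathcal F_1,\mathcal F_2\rangle$ has the form $\varphi_2\varphi_1$ with $\varphi_i$ in $\mathcal F_i$. Taking inverses shows that this relation is symmetric.

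**Theorem 3.** *Pairwise permuting saturated fusion systems over $S$ generate a saturated fusion system.*

There is no centricity hypothesis here, and the orbit graphs in the proof are complete bipartite graphs.

Our last result concerns the analogue of the subgroup $NH$, where $N$ is a normal subgroup of a group and $H$ is any subgroup. The lack of such a construction for fusion systems is noted in the introduction of [He1]. Let $\mathcal E$ be a normal subsystem over $T$ of a saturated system $\mathcal F$. Saturated products of $\mathcal E$ are known with:

* a subgroup $R\le S$, giving a system $\mathcal ER$ [As, He1];
* another normal subsystem [CH];
* a subnormal subsystem of $N_{\mathcal F}(T)$ [He2];
* certain subgroups of localities, which covers saturated subsystems of $N_{\mathcal F}(S)$ [GH].

**Theorem 4.** *Let $\mathcal F$ be a saturated fusion system over $S$, and let $\mathcal E\trianglelefteq\mathcal F$ be a normal subsystem over $T$. Let $\mathcal D\subseteq\mathcal F$ be any saturated subsystem over a subgroup $R\ge T$. Then $\mathcal ER$ and $\mathcal D$ permute, and $\mathcal{ED}:=\langle\mathcal ER,\mathcal D\rangle$ is saturated.*

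To my knowledge these four results are new. The idea of extending morphisms along paths in a fixed subgraph comes from [BLO, On, Se]. Section 3 is a self-contained version of the inductive method of [Pu, BCGLO], in the form that we need.

## 2. Conventions

Maps act on the left, and $c_s(x)=sxs^{-1}$. We identify a homomorphism with its composite with an inclusion. Connected graphs are non-empty. The components of a preordered set are those of its comparability graph.

Let $\mathcal E$ be a fusion system over $T$, and let $Q\le T$.

* $Q$ is *fully automised* if $\operatorname{Aut}_T(Q)\in\operatorname{Syl}_p(\operatorname{Aut}_{\mathcal E}(Q))$.
* $Q$ is *receptive* if every $\mathcal E$-isomorphism $\varphi:Q'\to Q$ extends in $\mathcal E$ to $N_\varphi=\{x\in N_T(Q'):\varphi c_x\varphi^{-1}\in\operatorname{Aut}_T(Q)\}$.
* $Q$ is *centric* if $C_T(Q')\le Q'$ for every $\mathcal E$-conjugate $Q'$ of $Q$.
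* $Q$ is *essential* if it is centric and $\operatorname{Out}_{\mathcal E}(Q)$ has a strongly $p$-embedded subgroup (of order divisible by $p$).

We say that $\mathcal E$ is *saturated at $Q$* if some $\mathcal E$-conjugate of $Q$ is fully automised and receptive. By definition, $\mathcal E$ is saturated if it is saturated at every subgroup [AKO, Definition I.2.2]. It is saturated at $T$ exactly when $\operatorname{Out}_{\mathcal E}(T)$ is a $p'$-group.

We use three standard facts. The first is Sylow's theorem.

* **(F1)** Suppose $\mathcal E$ is saturated at $Q$, and let $B\le\operatorname{Aut}_{\mathcal E}(Q)$ be a $p$-subgroup. Then there is an $\mathcal E$-isomorphism $\psi:Q\to Q^*$ with $Q^*$ fully automised and receptive and $\psi B\psi^{-1}\le\operatorname{Aut}_T(Q^*)$.
* **(F2)** If $\mathcal E$ is saturated, then its fully normalised subgroups are fully automised and receptive. Every morphism is a composite of restrictions of automorphisms of $T$ and of fully normalised essential subgroups [AKO, Theorems I.2.5 and I.3.5].
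* **(F3)** If $\mathcal E$ is saturated and $Q$ is essential or equal to $T$, then $O_p(\operatorname{Aut}_{\mathcal E}(Q))=\operatorname{Inn}(Q)$.

## 3. Extensions of a subgroup

In this section $\mathcal F$ is any fusion system over $S$. Fix $P\le S$, and put
$$G=\operatorname{Aut}_{\mathcal F}(P),\qquad I=\operatorname{Inn}(P).$$

An *extension* of $P$ is a pair $\xi=(Q,\alpha)$ with $\alpha\in\operatorname{Hom}_{\mathcal F}(P,S)$ and $\alpha P\trianglelefteq Q\le S$. Its *order* is $|\xi|=|Q|$. It is *proper* if $|Q|>|P|$. Define
$$\rho_\xi:Q\to G,\quad q\mapsto\alpha^{-1}c_q\alpha,\qquad\qquad A_\xi=\rho_\xi(Q).$$
Then $A_\xi$ is a $p$-group containing $I$. For $I\le K\le G$, call $\xi$ a *$K$-extension* if $A_\xi\le K$. For any $\xi$, put $\xi[K]=(\rho_\xi^{-1}(K),\alpha)$. The group $G$ acts on extensions by $\xi g=(Q,\alpha g)$, and $A_{\xi g}=g^{-1}A_\xi g$.

Write $\xi\le\eta=(R,\beta)$ if there is $\varphi\in\operatorname{Hom}_{\mathcal F}(Q,R)$ with $\varphi\alpha=\beta$. This is a $G$-invariant preorder. For such a $\varphi$ we have $\rho_\eta\varphi=\rho_\xi$. Hence $\xi\le\eta$ implies $A_\xi\le A_\eta$ and $\xi[K]\le\eta[K]$. Write $\xi\sim\eta$ if $\xi\le\eta\le\xi$. This holds if and only if $\xi\le\eta$ and $|\xi|=|\eta|$.

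**Lemma 3.1.** *Let $\mathcal E\subseteq\mathcal F$ be a subsystem over $T$. Let $\beta\in\operatorname{Hom}_{\mathcal F}(P,T)$ with $\beta P$ receptive in $\mathcal E$, and let $I\le L\le G$ satisfy $\beta L\beta^{-1}\le\operatorname{Aut}_T(\beta P)$. If $(Q,\alpha)$ is an $L$-extension with $Q\le T$ and $\beta\alpha^{-1}$ in $\mathcal E$, then $(Q,\alpha)\le(N_T(\beta P),\beta)[L]$.*

*Proof.* We have $Q\le N_{\beta\alpha^{-1}}$, so $\beta\alpha^{-1}$ extends to a morphism $Q\to N_T(\beta P)$. Thus $(Q,\alpha)\le(N_T(\beta P),\beta)$. Now apply $[L]$. ∎

**For the rest of this section, assume that $P<S$ and that $\mathcal F$ is saturated at every subgroup of order greater than $|P|$.**

Let $I\le K\le G$ and $J\trianglelefteq K$. For $K$-extensions, write $\xi\le_J\eta$ if $\xi\le\eta j$ for some $j\in J$. This is again a preorder, in which comparable elements of equal order are equivalent.

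**Lemma 3.2.** *If $K/J$ is a $p$-group, then each component of the set of proper $K$-extensions, preordered by $\le_J$, has a greatest element.*

*Proof.* We argue as in Newman's diamond lemma. It suffices to show that any two maximal elements $\eta_1,\eta_2$ above a proper $K$-extension $\xi=(Q,\alpha)$ are equivalent. Indeed, the class of a maximal element above $\xi$ is then well defined, and it is constant on components.

We use downward induction on $|\xi|$. The claim is clear if $\xi$ is maximal, so assume it is not. After replacing $\eta_i=(R_i,\beta_i)$ by a $J$-translate, there is $\varphi_i\in\operatorname{Hom}_{\mathcal F}(Q,R_i)$ with $\varphi_i\alpha=\beta_i$ and $\varphi_iQ<R_i$. Put $N_i=N_{R_i}(\varphi_iQ)$ and $\nu_i=(N_i,\beta_i)$. Then $\nu_i\le\eta_i$ and $|\nu_i|>|\xi|$.

Let
$$H=\{\gamma\in\operatorname{Aut}_{\mathcal F}(Q):\gamma(\alpha P)=\alpha P,\ \alpha^{-1}\gamma\alpha\in K\},$$
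and let $H_0\trianglelefteq H$ consist of those $\gamma$ with $\alpha^{-1}\gamma\alpha\in J$. Choose $B\in\operatorname{Syl}_p(H)$. Then $\operatorname{Inn}(Q)\le B$. Since $H/H_0$ is a $p$-group, $H=BH_0$. The group $B_i=\varphi_i^{-1}\operatorname{Aut}_{N_i}(\varphi_iQ)\varphi_i$ is a $p$-subgroup of $H$. So there is $\gamma_i\in H_0$ with $\gamma_iB_i\gamma_i^{-1}\le B$.

Choose $\psi:Q\to Q^*$ for $B$ as in (F1). Let $M$ be the preimage of $\psi B\psi^{-1}$ in $N_S(Q^*)$. Then $\mu=(M,\psi\alpha)$ is a proper $K$-extension. Since $Q^*$ is receptive, $\psi\gamma_i\varphi_i^{-1}$ extends to a morphism $\chi_i:N_i\to M$. We have
$$\chi_i\beta_i=\psi\alpha\,(\alpha^{-1}\gamma_i\alpha),$$
so $\nu_i\le_J\mu$. Let $\omega$ be a maximal element above $\mu$. By induction applied to $\nu_i$, each $\eta_i$ is equivalent to $\omega$. ∎

We use Lemma 3.2 once with $J=K=G$. In all other uses $K$ is a $p$-group and $J=1$. Unless stated otherwise, order terms refer to $\le$.

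**Lemma 3.3.** *Let $K\in\operatorname{Syl}_p(G)$, and let $\mu=(M,\beta)$ be a maximal proper $K$-extension.*

1. *If $\mu g\sim\mu$ for all $g\in N_K(A_\mu)$, then $A_\mu=K$.*
2. *If $\mu$ is a greatest proper $K$-extension, then $\mathcal F$ is saturated at $P$.*

*Proof.* (1) Let $g\in N_K(A_\mu)$. There is $\gamma\in\operatorname{Aut}_{\mathcal F}(M)$ with $\gamma\beta=\beta g$. Since $g$ is a $p$-element, we may replace $\gamma$ by its $p$-part. By (F1) there are an $\mathcal F$-isomorphism $\psi:M\to M^*$ and $s\in N_S(M^*)$ with $\psi\gamma\psi^{-1}=c_s$.

Then $\eta=(M^*\langle s\rangle,\psi\beta)$ is a $K$-extension above $\mu$, and $\rho_\eta(s)=g$. By maximality $\eta\sim\mu$, so $g\in A_\mu$. Thus $A_\mu$ is self-normalising in the $p$-group $K$, and $A_\mu=K$.

(2) For $g\in K$ we have $\mu g\le\mu$, and hence $\mu g\sim\mu$. By (1), $A_\mu=K$. Therefore $\operatorname{Aut}_S(\beta P)=\beta K\beta^{-1}$, and $\beta P$ is fully automised.

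Let $\varphi:P'\to\beta P$ be an $\mathcal F$-isomorphism with $N_\varphi>P'$. Then $(N_\varphi,\varphi^{-1}\beta)$ is a proper $K$-extension, so it lies below $\mu$. This says that $\varphi$ extends to $N_\varphi$. So $\beta P$ is receptive. ∎

**Proposition 3.4.** *Put $O=O_p(G)$. Suppose that $P$ has a proper $O$-extension, and that the set of all proper extensions of $P$ is connected. Then $\mathcal F$ is saturated at $P$.*

*Proof.* By Lemma 3.2 with $J=K=G$, there is $\omega$ such that every proper extension lies below some $\omega g$. Applying this to a proper $O$-extension shows that some $(\omega g)[O]$ is proper. Since $O\trianglelefteq G$, all of them are. Thus every proper extension $\xi$ lies below some $\eta$ with $\eta[O]$ proper.

Let $f(\xi)$ be the component of $\eta[O]$ in the set of proper $O$-extensions. This does not depend on $\eta$. To see this, let $\eta_1,\eta_2$ be two choices, and let $L$ be the $p$-group $OA_\xi$. The $L$-extensions $\eta_1[L]$ and $\eta_2[L]$ lie above $\xi$. By Lemma 3.2 they have a common upper bound $\mu$. Then $\eta_1[O],\eta_2[O]\le\mu[O]$.

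If $\xi\le\xi'$, one $\eta$ serves for both, so $f(\xi)=f(\xi')$. Hence $f$ is constant. A proper $O$-extension $\xi$ belongs to $f(\xi)$. So the set of proper $O$-extensions is connected.

Let $K\in\operatorname{Syl}_p(G)$. For a proper $K$-extension $\xi$ and $\eta$ as above, we have $\xi\le\eta[K]\ge\eta[O]$. So the set of proper $K$-extensions is connected. Now apply Lemmas 3.2 and 3.3(2). ∎

**Proposition 3.5.** *Suppose that $P$ is $\mathcal F$-centric.*

1. *If $\xi\le\eta$ and $A_\xi=A_\eta$, then $\xi\sim\eta$.*
2. *If $A_\xi=A_\eta$ and some proper extension lies below both $\xi$ and $\eta$, then $\xi\sim\eta$.*
3. *Suppose that $\xi\sim\eta$ whenever $|\xi|=|\eta|=p|P|$ and $A_\xi=A_\eta$. Then $\mathcal F$ is saturated at $P$.*

*Proof.* For $\xi=(Q,\alpha)$, the kernel of $\rho_\xi$ is $Z(\alpha P)$. So $|\xi|=|P|\,|A_\xi:I|$, which gives (1).

In (2), Lemma 3.2 gives an $A_\xi$-extension above both $\xi$ and $\eta$. By (1) it is equivalent to both.

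For (3), let $\xi,\eta$ be any proper extensions with $A_\xi=A_\eta$. Choose $I<L\le A_\xi$ with $|L:I|=p$. By hypothesis $\xi[L]\sim\eta[L]$, so $\xi\sim\eta$ by (2).

Now choose $K\in\operatorname{Syl}_p(G)$ containing $\operatorname{Aut}_S(P)$. Proper $K$-extensions exist because $N_S(P)>P$. By the previous paragraph and Lemma 3.3(1), each maximal one $\mu$ has $A_\mu=K$. So they are all equivalent, and Lemma 3.3(2) applies. ∎

## 4. The orbit graph

In Sections 4 and 5, $\mathcal F$ is the completion of a graph of fusion systems. We keep the notation $P,G,I$. No inductive assumption is made in this section.

A *cell* of $\Gamma_P$ is a vertex or an edge. The group $G$ preserves types, so it acts without inversions. The stabiliser of a cell $y=[\alpha]_t$ is
$$G_y=\alpha^{-1}\operatorname{Aut}_{\mathcal F_t}(\alpha P)\,\alpha. \tag{4.1}$$

**Lemma 4.1** (cf. [Se, §2]). *The graph $\Gamma_P$ is connected.*

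*Proof.* By (H2), each vertex $[\alpha]_v$ is joined to $[\alpha]_{v_*}$. If $\varphi\in\operatorname{Hom}_{\mathcal F_v}(\alpha P,S_v)$, then $[\varphi\alpha]_v=[\alpha]_v$. Hence $[\varphi\alpha]_{v_*}$ is joined to $[\alpha]_{v_*}$. Since the $\mathcal F_v$ generate $\mathcal F$, all vertices of type $v_*$ lie in one component. ∎

An extension $\xi=(Q,\alpha)$ defines a graph morphism $\Gamma_Q\to\Gamma_P$ by $[\psi]_t\mapsto[\psi\alpha]_t$. Let $\Gamma(\xi)$ be its image. We say that the cells of $\Gamma(\xi)$ *carry* $\xi$. So a cell $y$ of type $t$ carries $\xi$ if and only if $\xi\sim(Q',\alpha')$ for some extension with $Q'\le S_t$ and $y=[\alpha']_t$.

The following properties are immediate from the definition, (4.1), and Lemma 4.1 applied to $Q$.

* **(C1)** $\Gamma(\xi)$ is a connected subgraph, fixed pointwise by $A_\xi$.
* **(C2)** If $\xi\le\eta$, then $\Gamma(\eta)\subseteq\Gamma(\xi)$.
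* **(C3)** $\Gamma(\xi g)=\Gamma(\xi)g$ for $g\in G$.

**Lemma 4.2.** *Let $x$ be a vertex of $\Gamma_P$, and let $L$ be a $p$-group with $I\le L\le G_x$. Then $x$ carries an extension $\xi(x,L)$ with $A_{\xi(x,L)}=L$ which lies above every $L$-extension carried by $x$.*

*Proof.* Let $v$ be the type of $x$. By (4.1) and (F1) for $\mathcal F_v$, there is $\beta\in x$ with $\beta P$ receptive in $\mathcal F_v$ and $\beta L\beta^{-1}\le\operatorname{Aut}_{S_v}(\beta P)$. Put $\xi(x,L)=(N_{S_v}(\beta P),\beta)[L]$ and apply Lemma 3.1. ∎

**Lemma 4.3.** *If $P<S$ and some component of $\Gamma_P^\circ$ is $G$-invariant, then the set of proper extensions of $P$ is connected.*

*Proof.* Let $\Pi$ be the set of components of the set of proper extensions. For $\alpha\in\operatorname{Hom}_{\mathcal F}(P,S)$, let $\pi(\alpha)\in\Pi$ be the component of $(N_S(\alpha P),\alpha)$. The map $\pi$ is surjective and $G$-equivariant.

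If $\alpha P<U$ and $\varphi\in\operatorname{Hom}_{\mathcal F}(U,S)$, then $\pi(\varphi\alpha)=\pi(\alpha)$. Indeed, the proper extension $(N_U(\alpha P),\alpha)$ lies below both extensions involved.

By (F2), any two members of a vertex $x$ of type $v$ are linked by steps $\alpha\mapsto\varphi\alpha$. Here $\varphi\in\operatorname{Aut}_{\mathcal F_v}(U)$, $\alpha P\le U$, and $U$ is $\mathcal F_v$-essential or equals $S_v$. If $\alpha P<U$, the step does not change $\pi$. If $\alpha P=U$, then $x$ is critical and $\varphi\alpha\in\alpha G$.

So $\pi$ is constant on the members of a non-critical vertex. On the members of any vertex, it takes values in a single $G$-orbit.

Adjacent vertices have a member in common. By Lemma 4.1, $G$ is therefore transitive on $\Pi$. For the same reason, $\pi$ takes a single value on each component of $\Gamma_P^\circ$. An invariant component thus gives a $G$-fixed element of $\Pi$. Hence $|\Pi|=1$. ∎

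We also need two elementary facts about group actions on graphs.

**Lemma 4.4.** *Let a finite group $K$ act without inversions on a finite graph $\Gamma$. If $\Gamma^L$ is connected for every $L\le K$, then $\Gamma$ has a $K$-invariant spanning tree.*

*Proof.* Fix a vertex $x_0$ of $\Gamma^K$. For a vertex $x$, let $d(x)$ be its distance from $x_0$ in $\Gamma^{K_x}$.

For one vertex $x$ in each orbit other than $\{x_0\}$, let $e(x)$ be the first edge of a shortest path from $x$ to $x_0$ in $\Gamma^{K_x}$. Put $e(xk)=e(x)k$ for $k\in K$. This is well defined because $K_x$ fixes $e(x)$.

If $x'$ is the other end of $e(x)$, then either $K_{x'}>K_x$, or $K_{x'}=K_x$ and $d(x')<d(x)$. So following the chosen edges leads from any vertex to $x_0$. They form an invariant connected spanning subgraph with fewer edges than vertices. This is the required tree. ∎

**Lemma 4.5.** *Let $C=\langle s\rangle$ of order $p$ act on a finite connected graph $\Gamma$, preserving an orientation of the edges. If $H^1(C;H_1(\Gamma;\mathbb Z))=0$, then any two fixed vertices are joined by a path in $\Gamma^C$.*

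*Proof.* Let $x,x'$ be fixed vertices. Consider the exact sequence
$$0\to H_1(\Gamma)\to C_1(\Gamma)\xrightarrow{\ \partial\ }\partial C_1(\Gamma)\to0.$$
By hypothesis, $\partial$ is surjective on $C$-invariants. So $x-x'=\partial c$ for an invariant chain $c$. Write $c=c_0+c_1(1+s+\dots+s^{p-1})$, with $c_0$ supported on fixed edges.

For a $0$-chain, let $\varepsilon$ be the sum of its coefficients on the component of $x$ in $\Gamma^C$. Then $\varepsilon$ is $C$-invariant and $\varepsilon(\partial c_0)=0$. Hence $\varepsilon(x-x')=p\,\varepsilon(\partial c_1)\ne1$. So $x'$ lies in that component. ∎

We orient the edges of $\mathcal T$ arbitrarily. This gives each $\Gamma_P$ a $G$-invariant orientation.

## 5. Proofs of Theorem 1 and Corollary 2

### Saturation implies (A) and (B1)

Let $\mathcal F$ be saturated and let $P\le S$. Choose $\beta\in\operatorname{Hom}_{\mathcal F}(P,S)$ with $\beta P$ fully automised and receptive. Put
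$$\mu=(N_S(\beta P),\beta),\qquad K=A_\mu\in\operatorname{Syl}_p(G),\qquad x_0=[\beta]_{v_*}.$$
By Lemma 3.1, every $K$-extension lies below $\mu$. Since $x_0$ carries $\mu$, (C2) gives
$$x_0\in\Gamma(\xi)\quad\text{for every $K$-extension }\xi. \tag{5.1}$$

Let $I\le L\le K$, and let $x$ be a vertex fixed by $L$. By (C1) and (5.1), $\Gamma(\xi(x,L))$ is a connected subgraph of $\Gamma_P^L$ containing $x$ and $x_0$. Also $x_0$ is fixed by $K$. So $\Gamma_P^L$ is connected. Since $I$ acts trivially, Lemma 4.4 gives (B1).

Now suppose that $P$ is not centric. Then $P$ has a proper $I$-extension, namely $((\alpha P)C_S(\alpha P),\alpha)$ for a suitable $\alpha$. Let $\Delta$ be the union of the graphs $\Gamma(\xi)$ over all proper $I$-extensions $\xi$. It is $G$-invariant by (C3), and connected by (C1) and (5.1).

If $x$ is a vertex of $\Delta$ of type $v$, then $C_{S_v}(\alpha P)\not\le\alpha P$ for some $\alpha\in x$. So $x$ is not critical. The component of $\Gamma_P^\circ$ containing $\Delta$ is therefore $G$-invariant. This proves (A).

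### (B1) implies (B2), and (B2) implies (B3)

Assume (B1). A Sylow $p$-subgroup of $\operatorname{Aut}_{\mathcal F}(S)$ acts without inversions on a spanning tree of $\Gamma_S$, so it fixes a vertex. The type $v$ of this vertex has $S_v=S$, and $\operatorname{Out}_{\mathcal F_v}(S)$ is a $p'$-group. By (4.1), $\operatorname{Out}_{\mathcal F}(S)$ is a $p'$-group.

For centric $P$, a $G$-translate of the given spanning tree is $\operatorname{Aut}_S(P)$-invariant. The fundamental cycles of the oriented edges outside this tree form a basis of $H_1(\Gamma_P;\mathbb Z)$, and $\operatorname{Out}_S(P)$ permutes them. So (B2) holds.

Assume (B2). The group $H^1(C;M)$ vanishes for every integral permutation module $M$ of a finite group $C$. Moreover, $\operatorname{Out}_S(P)$ fixes the vertex of type $v_*$ represented by the inclusion $P\to S$. So Lemma 4.5 gives (B3).

### (A) and (B3) imply saturation

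We show by downward induction on $|P|$ that $\mathcal F$ is saturated at $P$. For $P=S$ this is part of (B3). Let $P<S$. The standing assumption of Section 3 then holds.

If $P$ is not centric, it has a proper $I$-extension, which is also an $O_p(G)$-extension. By (A), Lemma 4.3 and Proposition 3.4, $\mathcal F$ is saturated at $P$.

Let $P$ be centric.

**Claim.** *Let $L$ be a $p$-group with $I<L\le G$. If $y$ is an edge of $\Gamma_P^L$ with ends $x,x'$, then $\xi(x,L)\sim\xi(x',L)$.*

Write $y=[\alpha]_e$. Suppose that $\alpha P=S_e$. By (H1), $\alpha P=S_v$ for an end $v$ of $e$. By (4.1), $L/I$ then embeds in the $p'$-group $\operatorname{Out}_{\mathcal F_v}(S_v)$, which is impossible.

So $\alpha P<S_e$, and $y$ carries the proper extension $\nu=(N_{S_e}(\alpha P),\alpha)$. Choose $L^*\in\operatorname{Syl}_p(G_y)$ containing $L$. We have $A_\nu\le G_y$. After replacing $\nu$ by a $G_y$-translate, which $y$ still carries, we may assume that $A_\nu\le L^*$.

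Both $x$ and $x'$ carry $\nu$ and are fixed by $L^*$. By Lemma 4.2, $\nu$ lies below both $\xi(x,L^*)$ and $\xi(x',L^*)$. By Proposition 3.5(2), these two extensions are equivalent. Using (C2), Lemma 4.2 and Proposition 3.5(1), we obtain
$$\xi(x,L)\sim\xi(x,L^*)[L]\sim\xi(x',L^*)[L]\sim\xi(x',L).$$
This proves the claim.

Now let $\xi=(Q,\alpha)$ and $\eta$ be extensions of order $p|P|$ with $A_\xi=A_\eta=L$. The group $\operatorname{Out}_Q(\alpha P)=\langle s\rangle$ has order $p$. Precomposition with $\alpha$ is an isomorphism $\Gamma_{\alpha P}\to\Gamma_P$ taking $\Gamma_{\alpha P}^s$ onto $\Gamma_P^L$. So $\Gamma_P^L$ is connected, by (B3).

Choose vertices $x$ and $z$ carrying $\xi$ and $\eta$ respectively. Both lie in $\Gamma_P^L$. By Lemma 4.2 and Proposition 3.5(1), $\xi\sim\xi(x,L)$ and $\eta\sim\xi(z,L)$. Applying the claim along a path from $x$ to $z$ in $\Gamma_P^L$ gives $\xi\sim\eta$. By Proposition 3.5(3), $\mathcal F$ is saturated at $P$. This proves Theorem 1. ∎

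**Remark 5.1.** Many centric subgroups need not be tested in (B1)–(B3). Suppose that $\operatorname{Out}_S(P)\cap O_p(\operatorname{Out}_{\mathcal F}(P))\ne1$ and that $\Gamma_P^\circ$ has a $G$-invariant component. The latter holds, for instance, if $\Gamma_P$ has no critical vertex. Then Lemma 4.3 and Proposition 3.4 give the inductive step at $P$, so the class of $P$ can be omitted. This incorporates the reduction of [BCGLO, Theorem 2.2].

**Remark 5.2.** The proof in the arXiv version of [Se] begins by replacing each $\mathcal F_e$ by $\mathcal F_{S_e}(S_e)$. That replacement can create cycles in $\Gamma_P$. For example, take a single edge with all three systems equal to $\mathcal F$, where $\operatorname{Out}_{\mathcal F}(S)\ne1$, and take $P=S$. The claim above treats arbitrary edge systems directly. We use this in Section 6, where the edge system is an intersection and is not assumed saturated.

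### Proof of Corollary 2

We verify (B3). Let $P$ be centric.

In case (1), a Sylow $p$-subgroup of $G$ permutes the spanning trees of $\Gamma_P$, so it fixes one. The implications (B1) ⇒ (B2) ⇒ (B3) were proved one subgroup at a time. So they give the part of (B3) that concerns $P$.

In case (2), let $s\in\operatorname{Out}_S(P)$ have order $p$. A non-trivial rational representation of $\langle s\rangle$ has dimension at least $p-1$. So $s$ acts trivially on the free abelian group $H_1(\Gamma_P;\mathbb Z)$, and $H^1(\langle s\rangle;H_1(\Gamma_P;\mathbb Z))=0$. The graph $\Gamma_P^s$ is non-empty, so it is connected by Lemma 4.5. ∎

## 6. Permuting fusion systems

We prove slightly more than is needed for Theorem 3.

**Theorem 6.1.** *Let $\mathcal F_1,\mathcal F_2$ be saturated fusion systems over $S$, and put $\mathcal F=\langle\mathcal F_1,\mathcal F_2\rangle$. Suppose that every morphism in $\operatorname{Hom}_{\mathcal F}(P,S)$ has the form $\varphi_2\varphi_1$, with $\varphi_i$ in $\mathcal F_i$, whenever $P$ is $\mathcal F$-centric or is $\mathcal F$-conjugate to an essential subgroup of $\mathcal F_1$ or $\mathcal F_2$. Then $\mathcal F$ is saturated.*

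*Proof.* Let $\mathcal T$ be a single edge $e$ with ends $1$ and $2$, and put $\mathcal F_e=\mathcal F_1\cap\mathcal F_2$.

Let $P$ be one of the subgroups named in the hypothesis. Given vertices $[\alpha]_1$ and $[\beta]_2$ of $\Gamma_P$, write $\beta\alpha^{-1}=\varphi_2\varphi_1$. Then $\varphi_1\alpha$ belongs to both vertices, so they are adjacent. If $\gamma$ and $\gamma'$ both belong to both vertices, then $\gamma'\gamma^{-1}$ lies in $\mathcal F_e$. So exactly one edge joins them. Thus $\Gamma_P$ is a complete bipartite graph.

We check (B3). The group $\operatorname{Out}_{\mathcal F}(S)$ is the set product $\operatorname{Out}_{\mathcal F_2}(S)\operatorname{Out}_{\mathcal F_1}(S)$, so its order is prime to $p$. Let $P$ be centric and let $s\in\operatorname{Out}_S(P)$. Since $\Gamma_P$ has no multiple edges, $\Gamma_P^s$ is the complete bipartite graph on the fixed vertices. The inclusion $P\to S$ represents a fixed vertex of each type. So $\Gamma_P^s$ is connected.

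We check (A). Let $P$ be non-centric. If $\Gamma_P$ has no critical vertex, then $\Gamma_P^\circ=\Gamma_P$ is connected. Otherwise $P$ is $\mathcal F$-conjugate to an essential subgroup of some $\mathcal F_i$, so $\Gamma_P$ is complete bipartite. Choose $\alpha$ with $C_S(\alpha P)\not\le\alpha P$. Neither $[\alpha]_1$ nor $[\alpha]_2$ is critical. So $\Gamma_P^\circ$ is complete bipartite with vertices of both types, and is again connected.

Theorem 1 now applies. ∎

*Proof of Theorem 3.* Let $\mathcal F_1,\dots,\mathcal F_n$ be saturated and permute pairwise. By induction, $\mathcal G=\langle\mathcal F_1,\dots,\mathcal F_{n-1}\rangle$ is saturated. In any composite of isomorphisms from the $\mathcal F_i$, pairwise permutability lets us move the factors from $\mathcal F_n$ to the left. So $\mathcal G$ and $\mathcal F_n$ permute, and Theorem 6.1 applies. ∎

## 7. Products with a normal subsystem

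Let $\mathcal F$ be saturated over $S$, and let $\mathcal E\trianglelefteq\mathcal F$ be normal over $T$. We use these consequences of normality [AKO, §I.6]:

* $T$ is strongly closed in $\mathcal F$.
* $\operatorname{Aut}_{\mathcal F}(T)$ preserves $\mathcal E$, and so permutes the $\mathcal E$-centric subgroups.
* $\psi\operatorname{Aut}_{\mathcal E}(V)\psi^{-1}=\operatorname{Aut}_{\mathcal E}(\psi V)$ for $V\le T$ and $\psi\in\operatorname{Hom}_{\mathcal F}(V,T)$.

For $P\le S$ put
$$B(P)=\{\varphi\in\operatorname{Aut}_{\mathcal F}(P):\varphi(x)\in xT\text{ for all }x\in P,\ \ \varphi|_{P\cap T}\in\operatorname{Aut}_{\mathcal E}(P\cap T)\}.$$
This group contains $\operatorname{Aut}_T(P)$. We have $\psi B(P)\psi^{-1}=B(\psi P)$ for every $\psi\in\operatorname{Hom}_{\mathcal F}(P,S)$. In particular $B(P)\trianglelefteq\operatorname{Aut}_{\mathcal F}(P)$.

We use Henke's description of Aschbacher's product.

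**Theorem ([He1, Theorem 1]; see also [As, Chapter 8]).** *Let $T\le R\le S$. Let $\mathcal ER$ be the fusion system over $R$ generated by the groups $O^p(B(P))$, for those $P\le R$ such that $P\cap T$ is $\mathcal E$-centric. Then $\mathcal ER$ is saturated.*

Call an isomorphism $\kappa:U\to U'$ between subgroups of $S$ *$\mathcal E$-inner* if it is a composite of restrictions of maps of the following two kinds:

* conjugations by elements of $T$;
* elements of $O^p(B(P))$, where $P\le S$ and $P\cap T$ is $\mathcal E$-centric.

These maps are closed under composition, restriction and inversion. They satisfy $\kappa(u)\in uT$, so $U'T=UT$.

**Lemma 7.1.** *Let $\kappa:U\to U'$ be $\mathcal E$-inner.*

1. *If $UT\le R\le S$, then $\kappa$ lies in $\mathcal ER$.*
2. *If $\psi\in\operatorname{Hom}_{\mathcal F}(UT,S)$, then $\psi\kappa\psi^{-1}:\psi U\to\psi U'$ is $\mathcal E$-inner.*

*Proof.* All intermediate subgroups in a factorisation of $\kappa$ lie in $UT$. Suppose that a factor comes from $O^p(B(P))$, and put $P_1=P\cap UT$. Then $P_1$ is $B(P)$-invariant and $P_1\cap T=P\cap T$. Restriction maps $O^p(B(P))$ into $O^p(B(P_1))$. So we may assume that every such $P$ lies in $UT$. This proves (1).

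For (2), conjugate each factor by $\psi$. We have $\psi c_t\psi^{-1}=c_{\psi(t)}$ for $t\in T$, and $\psi O^p(B(P))\psi^{-1}=O^p(B(\psi P))$. Finally, $\psi P\cap T=\psi(P\cap T)$ is $\mathcal E$-centric, because $\psi|_T\in\operatorname{Aut}_{\mathcal F}(T)$. ∎

The next lemma is standard. We include a proof.

**Lemma 7.2.** *If $U$ is $\mathcal F$-essential, then $U\cap T$ is $\mathcal E$-centric.*

*Proof.* By (F1) applied to $\operatorname{Aut}_S(U\cap T)$, some $\mathcal F$-morphism defined on $N_S(U\cap T)$ maps $U\cap T$ onto a receptive subgroup $V^*$. It maps $U$ onto an essential subgroup $U^*$ with $U^*\cap T=V^*$.

Put $C=C_T(V^*)$. The elements of $\operatorname{Aut}_{\mathcal F}(U^*)$ that act trivially on $V^*$ and on $U^*/V^*$ form a normal $p$-subgroup. By (F3) they are inner. The group $N_C(U^*)$ acts in this way, and $U^*$ is centric, so $N_C(U^*)\le U^*$. Since $U^*$ normalises $C$, this says that $U^*$ is self-normalising in the $p$-group $CU^*$. Hence $C\le U^*\cap T=V^*$.

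Let $V$ be any $\mathcal E$-conjugate of $U\cap T$. An $\mathcal F$-isomorphism $V\to V^*$ extends to $VC_T(V)$. The extension maps $C_T(V)$ into $C\le V^*$. So $C_T(V)\le V$. ∎

Let $\mathcal D\subseteq\mathcal F$ be saturated over $R\ge T$. Let $\mathcal M(\mathcal D)$ be the set of maps $\psi\kappa:U\to R$, where $U\le R$, the map $\kappa$ is $\mathcal E$-inner with domain $U$, and $\psi\in\operatorname{Hom}_{\mathcal D}(UT,R)$. This set is closed under restriction. It is closed under composition by Lemma 7.1(2) and the identity
$$\psi'\kappa'\psi\kappa=(\psi'\psi)(\psi^{-1}\kappa'\psi)\kappa.$$

**Lemma 7.3.** *Every morphism of $\mathcal D$ lies in $\mathcal M(\mathcal D)$.*

*Proof.* We first prove this under the following assumption.

$(*)$ For each $\mathcal D$-essential $U$, there is $B\trianglelefteq\operatorname{Aut}_{\mathcal D}(U)$ such that $\operatorname{Aut}_T(U)\le B$ and $O^p(B)$ consists of $\mathcal E$-inner maps.

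We use downward induction on the order of the domain $U$. Morphisms whose domain contains $T$ lie in $\mathcal M(\mathcal D)$ by definition. By (F2), it remains to treat $\delta\in\operatorname{Aut}_{\mathcal D}(U)$, where $U$ is fully normalised and essential in $\mathcal D$ and $T\not\le U$.

Take $B$ as in $(*)$. Then $Y=B\cap\operatorname{Aut}_R(U)$ is a Sylow $p$-subgroup of $B$, so $B=YO^p(B)$. By the Frattini argument, $\delta=n\kappa$, where $n\in\operatorname{Aut}_{\mathcal D}(U)$ normalises $Y$ and $\kappa\in O^p(B)$.

We have $n\operatorname{Aut}_T(U)n^{-1}\le Y\le\operatorname{Aut}_R(U)$. So $n$ extends in $\mathcal D$ to $UN_T(U)=N_{UT}(U)$, which is larger than $U$. By induction $n\in\mathcal M(\mathcal D)$, and hence $\delta\in\mathcal M(\mathcal D)$.

It remains to verify $(*)$. For $\mathcal D=\mathcal F$ it holds with $B=B(U)$, by Lemma 7.2. So every $\mathcal F$-morphism with domain $U$ has the form $\psi\kappa$, with $\kappa$ an $\mathcal E$-inner map and $\psi\in\operatorname{Hom}_{\mathcal F}(UT,S)$.

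Together with Lemma 7.1(2), this shows that for every $U\le S$ the $\mathcal E$-inner automorphisms of $U$ form a normal subgroup of $\operatorname{Aut}_{\mathcal F}(U)$. For general $\mathcal D$, take $B$ to be the intersection of this subgroup with $\operatorname{Aut}_{\mathcal D}(U)$. It contains $\operatorname{Aut}_T(U)$ because $T\le R$. ∎

*Proof of Theorem 4.* The system $\langle\mathcal ER,\mathcal D\rangle$ is generated by $\mathcal D$ and by $\mathcal E$-inner maps between subgroups of $R$. By Lemma 7.3, all its morphisms lie in $\mathcal M(\mathcal D)$. By Lemma 7.1(1), each of them is an $\mathcal ER$-morphism followed by a $\mathcal D$-morphism. So the saturated systems $\mathcal ER$ and $\mathcal D$ over $R$ permute, and Theorem 3 applies. ∎

## 8. Examples

In each example $\mathcal T$ is a single edge with ends $v_*=1$ and $2$, and the edge system is $\mathcal F_{S_2}(S_2)$.

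**Example 8.1 (Corollary 2 applies but Semeraro's theorem does not).** Let $p=2$, $W=\Sigma_4\times\Sigma_4$ and $S=D_8\times D_8$. Put $W_1=\Sigma_4\times D_8$, $W_2=D_8\times\Sigma_4$ and $\mathcal F_i=\mathcal F_S(W_i)$. The completion is $\mathcal F_S(W)$. Each $\mathcal F_i$-essential subgroup contains the centric subgroup $O_2(W)$, so (a) holds.

For centric $P$ we have $C_W(P)=Z(P)$. Hence $\Gamma_P$ is the subgraph fixed by $P$ in the coset graph of $W_1$ and $W_2$, which is $K_{3,3}$. So $\Gamma_P=K_{m,n}$ with $m,n\in\{1,3\}$. It has $1$ or $81$ spanning trees, and Corollary 2 applies.

For $P=O_2(W)$, the group $\operatorname{Aut}_{\mathcal F}(P)\cong\Sigma_3\times\Sigma_3$ fixes no vertex of $\Gamma_P$. So (b) fails, whichever edge system is chosen.

**Example 8.2 (the bound $p-2$ is sharp).** Let $p$ be odd, let $S$ be extraspecial of order $p^3$ and exponent $p$, and let $\mathcal F_1=\mathcal F_S(S)$. Let $S_2=P$ have order $p^2$, and let $\mathcal F_2$ be generated by the inversion of $P$.

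Then (a) holds, and the orbit graph of every centric subgroup other than $P$ is a point. We have $\operatorname{Aut}_{\mathcal F}(P)\cong C_p\times C_2$ and $\Gamma_P=K_{2,p}$, which has first Betti number $p-1$. The inversion centralises $\operatorname{Aut}_S(P)$ but does not extend to $S$ in $\mathcal F$. So $\mathcal F$ is not saturated.

**Example 8.3 (condition (A) cannot be omitted).** Let $p$ be odd, let $S=C_p\times C_p$, and let $\mathcal F_1=\mathcal F_S(S)$. Let $S_2=P$ have order $p$, and let $\mathcal F_2$ be generated by the inversion of $P$.

The only centric subgroup is $S$, and $\Gamma_S$ is a point. So (B1) holds. The graph $\Gamma_P$ is a path with three vertices. Its middle vertex is critical, and the inversion swaps its ends. So (A) fails, and $\mathcal F$ is not saturated.

If we add the inversion of $S$ to $\mathcal F_1$, the completion becomes saturated although (a) still fails. So (A) is strictly weaker than (a).

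## References

[As] M. Aschbacher, *The generalized Fitting subsystem of a fusion system*, Mem. Amer. Math. Soc. 209 (2011).

[AKO] M. Aschbacher, R. Kessar and B. Oliver, *Fusion Systems in Algebra and Topology*, Cambridge University Press, 2011.

[BCGLO] C. Broto, N. Castellana, J. Grodal, R. Levi and B. Oliver, *Subgroup families controlling $p$-local finite groups*, Proc. London Math. Soc. 91 (2005).

[BLO] C. Broto, R. Levi and B. Oliver, *A geometric construction of saturated fusion systems*, Contemp. Math. 399 (2006).

[CH] A. Chermak and E. Henke, *Fusion systems and localities – a dictionary*, arXiv:1706.05343.

[CP] M. Clelland and C. Parker, *Two families of exotic fusion systems*, J. Algebra 323 (2010).

[GH] V. Grazian and E. Henke, *Kernels of localities*, arXiv:2109.10962.

[He1] E. Henke, *Products in fusion systems*, J. Algebra 376 (2013); arXiv:1210.2184.

[He2] E. Henke, *Some products in fusion systems and localities*, arXiv:2107.00301.

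[On] S. Onofrei, *Saturated fusion systems with parabolic families*, arXiv:1008.3815.

[Pr] M. Praderio Bova, *An inductive approach to the Diaz–Park sharpness conjecture*, arXiv:2604.21161.

[Pu] L. Puig, *Frobenius categories*, J. Algebra 303 (2006).

[Se] J. Semeraro, *Trees of fusion systems*, J. Algebra 399 (2014); arXiv:1211.6700.
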